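\documentclass[authoryear]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\Q}{\bar\Phi}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newenvironment{prf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{frontmatter}
\title{Hochberg's procedure for two-sided normal tests with arbitrary correlation: a latent skew-normal approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochberg's step-up procedure is routinely applied to correlated two-sided normal tests, although its validity for a general correlation matrix is an open problem. A latent skew-normal representation is used to prove that, at any level $\alpha\le0.2$: 1) the familywise error rate never exceeds $\alpha+2.5\alpha^2$; 2) it does not exceed $\alpha$ if $\alpha$ is below an absolute constant; 3) it does not exceed $\alpha$ if the number of true hypotheses is above an absolute constant. No assumption is made on the means or on the correlation matrix, and no constant depends on the number of tests. In particular, running the procedure at $0.0449$ always guarantees the level $0.05$. The exact inequality is left undecided, for $\alpha\le0.2$, only on a bounded range of dimensions with the level bounded away from zero.
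\end{abstract}
\begin{keyword}
Familywise error rate \sep Hidden truncation \sep Multiple testing \sep Simes inequality \sep Skew-normal distribution \sep Step-up procedure
\end{keyword}
\end{frontmatter}

\section{Introduction}

The procedure of \citet{hoc88} uses the critical values of \citet{hol79} in the opposite order, and so rejects at least as many hypotheses. It is a standard tool for clinical trials with several endpoints. Its usual justification is the inequality of \citet{sim86}, which holds under independence and under strong forms of positive dependence \citep{sc97,sar98}. Regulatory guidance therefore advises against it where its validity has not been shown \citep{fda22}.

The most common situation, that of two-sided tests on correlated normal statistics, is not covered by this theory. The question goes back to \citet{hr95} and \citet{sam96}, and the answer is positive for two tests. It is also positive when the absolute values of the statistics are multivariate totally positive, which is a restrictive sign condition on the inverse correlation matrix \citep{kr81}. For unrestricted $p$-values, \citet{rs06} showed that the critical values must be divided by a factor that reaches $2.13$.

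The matter has recently been reopened. \citet{dob26} showed that the Benjamini--Hochberg procedure can fail for two-sided normal tests, and \citet{wei26} gave bounds on its false discovery rate that are uniform in the covariance. The closest work to ours is \citet{zha26}, who proves the Simes inequality, and hence the validity of Hochberg's procedure, in three cases: for $m$ tests at levels below a cutoff that depends on $m$; for $m=3$ at levels near $0.05$; and for large $m$ with sparse or block correlation. To our knowledge, no result gives the nominal level, even to first order, uniformly in both the dimension and the correlation matrix.

We obtain such results from the device on which \citet{lp13} built their Bayesian analysis of the skew-normal model. A normal vector multiplied by the sign of one of its coordinates is skew-normal \citep{adv96,ac99}. Given a latent half-normal variable, it is normal again, with a mean proportional to that variable. We use this fact in two ways:
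\begin{itemize}
\item to isolate a part of the error rate that is monotone in the latent variable, and is therefore at most $\alpha$;
\item to bound the remainder, caused by large statistics with the ``wrong'' sign, through a change of measure under the conditional normal law.
\end{itemize}

Section~\ref{mot} states the problem and the results. Section~\ref{lat} sets up the latent structure, and Section~\ref{wrong} proves the explicit bound. Section~\ref{exact} proves exact control. Section~\ref{disc} says what remains open, and Section~\ref{exa} gives numerical values.

\section{Motivations}\label{mot}

Let $X\sim N_m(\mu,R)$, where $R$ is a possibly singular correlation matrix. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\Q=1-\Phi$. The hypothesis $\mu_j=0$ has $p$-value $p_j=2\Q(|X_j|)$. Throughout, $0<\alpha\le0.2$ and
$$
z(u)=\Phi^{-1}(1-u/2),\qquad t_k=z(\alpha/k),\qquad t=t_1>1.28 .
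$$
For $k=1,\dots,m$, let
$$
E_k=\{\text{at most $k-1$ of the $p$-values exceed }\alpha/k\}.
$$
Let $K$ be the smallest $k$ for which $E_k$ occurs. Hochberg's procedure rejects the hypotheses with $p_j\le\alpha/K$, and rejects nothing if no $E_k$ occurs. Its familywise error rate (FWER) is the probability of rejecting a true hypothesis.

The usual proofs require that increasing events in the $|X_i|$ become more likely as $|X_j|$ grows. This fails already for $m=3$. Take $\xi$ and $X_3$ independent standard normal, and let $X_1,X_2=(\xi\pm\epsilon X_3)/\sqrt{1+\epsilon^2}$. For $\epsilon|x|\le t$,
$$
P(|X_1|\ge t,\ |X_2|\ge t\mid X_3=x)=2\Q\big(t\sqrt{1+\epsilon^2}+\epsilon|x|\big),
$$
which decreases in $|x|$. The cause is that one of $X_1,X_2$ is large with a sign opposite to the one predicted by $X_3$. The following results show that this effect is always of second order.

\begin{theo}\label{t1}
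For every $\alpha\le0.2$ and all $m$, $\mu$ and $R$,
$$
\mathrm{FWER}\le\alpha+2.5\,\alpha^2 .
$$
\end{theo}

\begin{theo}\label{t2}
There are absolute constants $\alpha_0>0$ and $m_0$ such that, for all $m$, $\mu$ and $R$, $\mathrm{FWER}\le\alpha$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha\le\alpha_0$;
\item[(b)] $\alpha\le0.2$ and at least $m_0$ hypotheses are true.
\end{itemize}
\end{theo}

The value $\alpha$ is attained when $\mu=0$ and all the statistics coincide. A bound of the same form as Theorem~\ref{t1} was found by \citet{crw25} for the Simes test under negative dependence, which is a different setting.

It is enough to treat $\mu=0$. Suppose that $m'$ hypotheses are true and that one of them is rejected, with $K=k$. If $k\le m'$, then $E_k$ holds for the $m'$ true hypotheses taken alone. If $k>m'$, one of their $p$-values is below $\alpha/m'$, so $E_{m'}$ holds for them. From now on, then, $\mu=0$, and we bound
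$$
\pi=P(E_1\cup\dots\cup E_m).
$$
The case $m=1$ is trivial. We will use the log-concavity of $\Q$ and the standard bounds
\begin{equation}\label{tail}
\Q(y)\le\Q(x)\,e^{-(y^2-x^2)/2},\qquad \Q(x)\ge\frac{\varphi(x)}{1+x}\qquad(0\le x\le y).
\end{equation}

\section{Latent structure and aligned rejections}\label{lat}

\subsection{The latent variable}

Fix an index $j$. For $i\ne j$ write $R_{ij}=\varepsilon_i\rho_i$, with $\rho_i\ge0$ and $\varepsilon_i=\pm1$, and put
$$
Z=|X_j|=z(p_j),\qquad Y_i=\varepsilon_i\,\mathrm{sgn}(X_j)\,X_i .
$$
Part (a) of the next result is the representation in Proposition~1 of \citet{lp13}. Part (b) is the argument behind the inequality of \citet{sid67}.

\begin{propo}\label{p1}
(a) $Y_i=\rho_iZ+W_i$, where $W$ is a centred normal vector independent of $Z$, and $\mathrm{Var}\,W_i=1-\rho_i^2$.\\
(b) For $v\in(0,1)$ and a set $J$ of indices other than $j$, the probability of $\{p_i\le v\text{ for some }i\in J\}$ given $p_j=u$ is nonincreasing in $u$. The same holds given $p_j\le u$.
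\end{propo}

\begin{prf}
(a) The residuals $\varepsilon_i(X_i-R_{ij}X_j)$ form a symmetric normal vector independent of $X_j$. Multiplying it by $\mathrm{sgn}(X_j)$ changes neither its law nor its independence of $X_j$.\\
(b) By \citet{and55}, $P(W+z\rho\in C)$ is nonincreasing in $z\ge0$ for every symmetric convex set $C$. Take $C=\{y:|y_i|<z(v),\ i\in J\}$. Averaging over $p_j\le u$ preserves monotonicity.
\end{prf}

Conditioning on $p_j=u$ will always mean setting $Z=z(u)$. We need the following quantities:
\begin{gather*}
G_j(u)=P(Y_i\ge t\text{ for all }i\ne j\mid p_j=u),\qquad
\beta_j=\frac1\alpha\int_0^\alpha G_j(u)\,du,\\
\beta=P(E_1)/\alpha,\qquad
q_j(v)=P(p_i\le v\text{ for some }i\ne j\mid p_j\le v).
\end{gather*}
The function $G_j$ is nonincreasing, and $\beta_j\le\beta$.

\subsection{The aligned part of the error rate}

We start from the usual leave-one-out decomposition \citep{by01,br08}. Define
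\begin{align*}
K_j&=\min\{k:\ |Y_i|<t_k\text{ for at most $k-1$ indices }i\ne j\},\\
L_j&=\min\{k:\ Y_i<t_k\text{ for at most $k-1$ indices }i\ne j\}.
\end{align*}
Then $K_j\le L_j\le m$. The index $L_j$ is \emph{aligned}, in the sense that it only credits large statistics with the sign predicted by $X_j$.

If hypothesis $j$ is rejected, then $K_j=K$. Indeed $K_j\le K$, and so $p_j\le\alpha/K_j$, which makes $E_{K_j}$ occur. Whenever there is a rejection, there are at least $m-K+1$. Hence
$$
\pi\le\sum_j\E\,h(p_j,K_j),\qquad h(u,k)=\frac{\ind\{u\le\alpha/k\}}{m-k+1}.
$$
If $p_j\le\alpha/L_j$, then $h(p_j,K_j)\le h(p_j,L_j)$. It follows that
\begin{equation}\label{split}
\pi\le\frac\alpha m\sum_{j=1}^m(S_j+e_j),
\end{equation}
where
$$
S_j=\frac m\alpha\,\E\,h(p_j,L_j),\qquad
e_j=\frac m\alpha\,\E\,\frac{\ind\{\alpha/L_j<p_j\le\alpha/K_j\}}{m-K_j+1}.
$$

\begin{propo}\label{p2}
We have $S_j\le1$. If $m\ge3$, then also
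\begin{align}
4(1-S_j)&\ge q_j\big(\alpha/(m-1)\big)-\alpha/2-\beta_j,\label{s1}\\
4(1-S_j)&\ge\max\{\beta_j,\,G_j(\alpha/3)\}-G_j(3\alpha/4).\label{s2}
\end{align}
\end{propo}

\begin{prf}
Fix $W$, and let $L(u)$ be the value of $L_j$ when $p_j=u$. Since $\rho_i\ge0$, $L$ is nondecreasing. By Proposition~\ref{p1}, $S_j=\E I$, where
$$
I=\frac m\alpha\int_0^\alpha h(u,L(u))\,du .
$$
Let $u^*=\sup\{u:uL(u)\le\alpha\}$, and let $k^*$ be the left limit of $L$ at $u^*$. Then $\alpha/m\le u^*\le\alpha/k^*$. The integrand vanishes beyond $u^*$, and $L\le k^*$ on $(0,u^*)$. Thus
$$
I\le\frac{m}{k^*(m-k^*+1)}\le1 .
$$

Now let $m\ge3$, and put $U=\sup\{u\le\alpha:L(u)<m\}$ and $V=\sup\{u\le\alpha:L(u)=1\}$, with $\sup\emptyset=0$. Clearly $V\le U$. There are three cases.
\begin{itemize}
\item If $k^*=m$, then $U\le u^*=\alpha/m$ and $h\le1/2$ on $(0,U)$. So $I\le1-mU/(2\alpha)$.
\item If $1<k^*<m$, then $I\le m/(2m-2)\le3/4$.
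\item If $k^*=1$, then $I=u^*/\alpha\le V/\alpha$.
\end{itemize}
Therefore $1-I\ge\min\{mU/(2\alpha),\ 1/4,\ 1-V/\alpha\}$. Checking each of the three terms, we get
\begin{align}
4(1-I)&\ge\min\{1,(m-1)U/\alpha\}-V/\alpha,\label{i1}\\
4(1-I)&\ge\min\{1,3V/\alpha\}\,\ind\{V\le3\alpha/4\}.\label{i2}
\end{align}
For $0<u\le\alpha$ we have $P(V\ge u)=G_j(u)$, so $\E V/\alpha=\beta_j$. The right side of \eqref{i2} dominates both $V/\alpha-\ind\{V\ge3\alpha/4\}$ and $\ind\{\alpha/3\le V<3\alpha/4\}$. This gives \eqref{s2}.

The first term on the right of \eqref{i1} has mean $P(L_j<m\mid p_j\le\alpha/(m-1))$. Now $L_j<m$ as soon as some $Y_i\ge t_{m-1}$. Given $Z$, the probability that some $Y_i\le-t_{m-1}$ is at most $(m-1)\Q(t_{m-1})=\alpha/2$. This gives \eqref{s1}.
\end{prf}

\section{Statistics with the wrong sign}\label{wrong}

The term $e_j$ comes from samples in which some $Y_i$ is very negative. A union bound over $i$ is of no use when $m$ is large and $K_j$ is small. We exploit instead the fact that, in such samples, few coordinates are near zero. The offending coordinate can then be moved a long way towards the origin while few signs change.

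For $n\ge1$, let $H_n=1+1/2+\dots+1/n$ and
$$
c_n=n\sum_{a=1}^{n-1}\frac1{a(a+1)(n-a+1)}=1+\frac{2nH_n-4n-4}{(n+1)(n+2)},
$$
where the second expression follows by partial fractions. The sequence $H_n-0.075(n+3)$ is largest at $n=13$, where it is below $2$. Hence $2n(H_n-2)\le0.15\,n(n+3)$, and
\begin{equation}\label{cn}
c_n\le1.15\qquad\text{for all }n .
\end{equation}

\begin{propo}\label{p3}
Let $(Y_i)$ be a finite normal vector with nonnegative means and variances at most $1$. Let $B$ be the event that, for some $k\ge1$, at most $k-1$ coordinates satisfy $|Y_i|<t_k$ and at least one satisfies $Y_i\le-t_k$. Then
$$
P(B)\le2.173\,\alpha\,P(\min_iY_i<0).
$$
\end{propo}

\begin{prf}
Write $Y_i=\nu_i+\langle w_i,\xi\rangle$, with $\nu_i\ge0$, $\|w_i\|\le1$ and $\xi$ standard normal. Let $n$ be the number of negative coordinates. On $B$, let $k$ be the smallest admissible integer, and let $\ell\ge1$ be the number of coordinates with $Y_i\le-t_k$. Put $B_i=B\cap\{Y_i\le-t_k\}$. Then
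\begin{equation}\label{layer}
P(B)=\sum_i\E\,\frac{\ind_{B_i}}{\ell}=\sum_i\sum_{a\ge1}\frac{P(B_i,\ \ell\le a)}{a(a+1)} .
\end{equation}

Fix $i$ and $a$. We may assume $w_i\ne0$, since otherwise $B_i$ is empty. Write $\xi=\xi^\perp-y\,w_i/\|w_i\|$ and condition on $\xi^\perp$. Then $y$ has the standard normal law $\gamma$, and every coordinate is a $1$-Lipschitz function of $y$. Let $A$ be the set of values of $y$ for which $B_i\cap\{\ell\le a\}$ occurs.

Take $y\in A$, with its integer $k$. From $\nu_i-\|w_i\|y\le-t_k$ we get $y\ge t_k$. On the interval $J=(y-t_k,\,y+t_k)$, every coordinate differs from its value at $y$ by less than $t_k$. So, on $J$, we have $Y_i<0$ and $n\le a+k-1$. In particular $k\ge\max\{1,n-a+1\}$ on $J$.

By log-concavity, $[\Q(y-t_k)-\Q(y+t_k)]/\Q(y)$ is nondecreasing in $y$. Comparing with its value at $y=t_k$, we find
$$
\Q(y)\le\frac{\Q(t_k)}{1/2-\Q(2t_k)}\,\gamma(J)\le\frac{\alpha'}k\,\gamma(J),
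\qquad\alpha'=\frac{\alpha}{1-2\Q(2t)} .
$$
Consequently
$$
\Q(y)\le\alpha'\int\frac{\ind\{Y_i<0\}}{\max\{1,n-a+1\}}\,d\gamma .
$$
The right side does not depend on the chosen $y\in A$. Letting $y\downarrow\inf A$ shows that it also bounds $\gamma(A)$.

Now integrate over $\xi^\perp$ and substitute in \eqref{layer}. Since
$$
\sum_{a\ge1}\frac1{a(a+1)\max\{1,n-a+1\}}=\frac{1+c_n}{n},
$$
we obtain from \eqref{cn}
$$
P(B)\le\alpha'\sum_i\E\Big[\ind\{Y_i<0\}\,\frac{1+c_n}{n}\Big]\le2.15\,\alpha'\,P(n\ge1).
$$
Finally, $2\Q(2t)\le2\Q(2.56)<0.0105$ and $2.15/0.9895<2.173$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{t1}]
Given $p_j=u$, the vector $Y$ of Proposition~\ref{p1} satisfies the assumptions of Proposition~\ref{p3}. Suppose that $\alpha/L_j<p_j\le\alpha/K_j$. Then $K_j<L_j$, so $B$ occurs with $k=K_j$. Also $p_j\in(\alpha/(a+1),\alpha/a]$ for some $a\le m-1$, and $K_j\le a$. Hence
$$
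e_j\le\frac m\alpha\sum_{a=1}^{m-1}\frac1{m-a+1}\int_{\alpha/(a+1)}^{\alpha/a}P(B\mid p_j=u)\,du
\le c_m\sup_{u\le\alpha}P(B\mid p_j=u).
$$
The probability of $\{\min_iY_i<0\}$ is nondecreasing in $u$, and $1.15\times2.173<2.5$. Therefore
\begin{equation}\label{err}
e_j\le2.5\,\alpha\,P(\min_iY_i<0\mid p_j=\alpha)\le2.5\,\alpha .
\end{equation}
Together with \eqref{split} and $S_j\le1$, this proves the theorem.
\end{prf}

We record a second consequence of Proposition~\ref{p3}. Given $p_j=u\le\alpha$, the event $E_1$ implies that either all $Y_i\ge t$ or $B$ occurs. Moreover $P(\min_iY_i<0\mid p_j=u)\le1-G_j(u)$. Thus
\begin{equation}\label{top}
P(E_1^c\mid p_j=u)\ge(1-2.2\alpha)(1-G_j(u)),\qquad
1-\beta\ge(1-2.2\alpha)(1-\beta_j).
\end{equation}

\section{Exact control}\label{exact}

The slack in Proposition~\ref{p2} absorbs the term $e_j$ when dependence is moderate. The two extremes need separate arguments. We measure dependence by
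$$
\lambda_{ij}=P(p_i\le\alpha\mid p_j\le\alpha),\qquad d_{ij}=t^2(1-|R_{ij}|).
$$
Let $\bar\lambda$ be the average of $\lambda_{ij}$ over pairs $i\ne j$, and $\bar q(v)$ the average of $q_j(v)$ over $j$. Clearly $\lambda_{ij}\ge\beta$. Also $\lambda_{ij}\ge\alpha$, by Proposition~\ref{p1}(b).

\subsection{Weak dependence}

\begin{propo}\label{p4}
If $m=2$, then $\pi\le\alpha$. If $m\ge3$, then:\\
(a) $\bar q(v)\ge\bar\lambda/2$ for $\alpha/(m-1)\le v\le\alpha$;\\
(b) $P\big(\bigcup_{k\ge2m/3}E_k\big)\le\alpha(1-\bar\lambda/8)$.
\end{propo}

\begin{prf}
Let $C_j(v)=\{p_i>v\text{ for all }i\ne j\}$.\\
(a) The events $\{p_j\le v\}\cap C_j(v)$ are disjoint. Using Proposition~\ref{p1}(b) in the first and last steps,
\begin{align*}
\alpha\,q_i(v)&\ge P(p_i\le\alpha,\ p_j\le v\text{ for some }j\ne i)\\
&\ge\sum_{j\ne i}P(p_i\le\alpha,\ p_j\le v,\ C_j(v))\ \ge\ v\sum_{j\ne i}\big(\lambda_{ij}-q_j(v)\big).
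\end{align*}
Summing over $i$ gives $\alpha\,\bar q(v)\ge v(m-1)(\bar\lambda-\bar q(v))$. Since $v(m-1)\ge\alpha$, (a) follows.\\
(b) Put $v=3\alpha/(2m)$, which lies in the range of (a). On the union in (b), either some $p$-value is at most $\alpha/m$, or two are at most $v$. Its indicator is therefore bounded by
$$
\sum_j\Big(\ind\{p_j\le\alpha/m,\ C_j(v)\}+\tfrac12\,\ind\{p_j\le v,\ C_j(v)^c\}\Big).
$$
By Proposition~\ref{p1}(b), the $j$th term has mean at most
$$
\frac\alpha m\,(1-q_j(v))+\frac v2\,q_j(v)=\frac\alpha m\Big(1-\frac{q_j(v)}4\Big).
$$
Now apply (a). For $m=2$, the same argument with $v=\alpha$ covers $E_1\cup E_2$ and gives $\pi\le\alpha$.
\end{prf}

From here on $m\ge3$. With $\rho=|R_{ij}|$ and $d=d_{ij}$, we have
\begin{equation}\label{pair}
\Q\big(\sqrt{d/(1+\rho)}\big)\le\lambda_{ij}\le2e^{-d/4}.
\end{equation}
For the lower bound, note that $Z\ge t$ and $W_i\ge(1-\rho)t$ imply $Y_i\ge t$. For the upper bound, note that $p_i,p_j\le\alpha$ forces one of the four sums $\pm X_i\pm X_j$ to be at least $2t$. Each sum has variance at most $2+2\rho$, and \eqref{tail} applies.

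\begin{propo}\label{p5}
There is an absolute constant $\eta\in(0,1)$ such that $\bar\lambda\le\eta$ implies $\pi\le\alpha$.
\end{propo}

\begin{prf}
Take three indices $i,j,l$. Suppose that $\rho=|R_{ij}|$ is the largest of their three absolute correlations, and let $d=d_{ij}$. Each of the eight sums $\pm X_i\pm X_j\pm X_l$ has variance at most $3+6\rho$. By \eqref{tail},
$$
P(p_i,p_j,p_l\le\alpha)\le8\,\Q\big(t\sqrt{3/(1+2\rho)}\big)\le4\alpha\,e^{-d/(1+2\rho)}.
$$
Now $\frac1{1+2\rho}-\frac1{2(1+\rho)}\ge\frac1{12}$. So \eqref{tail} and the lower bound in \eqref{pair} give
\begin{equation}\label{triple}
P(p_i,p_j,p_l\le\alpha)\le11(1+\sqrt d)\,e^{-d/12}\,\alpha\lambda_{ij}.
\end{equation}
Fix $\Lambda$ such that $11(1+\sqrt d)e^{-d/12}\le1/1296$ for all $d>\Lambda$, and put $\eta=\Q(\sqrt\Lambda)/162$. Call a pair \emph{close} if $d_{ij}\le\Lambda$. If $\bar\lambda\le\eta$, then by \eqref{pair} the proportion of close pairs is at most $1/162$. The proportion of triples containing a close pair is then at most $1/54$.

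If $E_k$ occurs for some $k<2m/3$, the number $r$ of $p$-values not exceeding $\alpha$ satisfies $3r\ge m+4$. Hence $\binom r3\ge\binom m3/27$. So at least a proportion $1/54$ of all triples contain no close pair and have their three $p$-values at most $\alpha$. By Markov's inequality and \eqref{triple},
$$
P\Big(\bigcup_{k<2m/3}E_k\Big)\le54\cdot\frac{3\alpha\bar\lambda}{1296}=\frac{\alpha\bar\lambda}8 .
$$
Adding Proposition~\ref{p4}(b) completes the proof.
\end{prf}

\subsection{Strong dependence}

\begin{propo}\label{p6}
Let $0<d\le t^2/2$ and $0<g<1$. Put $x=\Phi^{-1}(g)$ and $s=1/(12\sqrt d)$, and assume that $(1+10\alpha)\Q(x+s)\le\Q(x)$. If $d_{ij}\le d$ for all $i\ne j$ and $G_j(3\alpha/4)\ge g$, then $S_j+e_j\le1$.
\end{propo}

\begin{prf}
Let $z_1=z(3\alpha/4)$, $z_2=z(\alpha/3)$, $g_1=G_j(3\alpha/4)$ and $g_2=G_j(\alpha/3)$. The first bound in \eqref{tail} gives $z_2\le2t$. The second gives $\log(9/4)\le(z_2-z_1)(1+z_2)$, so $z_2-z_1\ge1/(4t)$.

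Write $W_i=\langle w_i,\xi\rangle$ with $\xi$ standard normal. Then $\rho_i\ge1/2$ and $\|w_i\|\le\sqrt{2d}/t$, whence
$$
s\|w_i\|\le1/(8t)\le\rho_i(z_2-z_1).
$$
Thus the set $\{\xi:\rho_iz_2+W_i\ge t\text{ for all }i\ne j\}$ contains the $s$-neighbourhood of the corresponding set for $z_1$. The Gaussian isoperimetric inequality \citep{bor75,st78} states that the $s$-neighbourhood of a set of standard normal measure $\Phi(y)$ has measure at least $\Phi(y+s)$. Since $g_1\ge g$ and $\Q$ is log-concave, it yields $1-g_2\le(1-g_1)/(1+10\alpha)$. By \eqref{s2},
$$
1-S_j\ge(g_2-g_1)/4\ge2.5\,\alpha\,(1-g_2).
$$
If $Y_i<0$ at $Z=t$, then $Y_i<t$ at $Z=z_2$. So \eqref{err} gives $e_j\le2.5\,\alpha\,(1-g_2)$.
\end{prf}

\subsection{Small levels}

\begin{prf}[Proof of Theorem~\ref{t2}(a)]
By Propositions~\ref{p4} and~\ref{p5}, we may assume $m\ge3$ and $\bar\lambda>\eta$. Below, ``small'' means smaller than a constant that depends only on $\eta$.

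Suppose first that $\beta\le\eta/4$. By \eqref{s1} and Proposition~\ref{p4}(a), the average of $1-S_j$ is at least $\eta/16-\alpha/8$. This exceeds $2.5\alpha$ for small $\alpha$. Then \eqref{split} and \eqref{err} give $\pi\le\alpha$.

Suppose now that $\beta>\eta/4$. By \eqref{pair}, every $d_{ij}$ is at most $d=4\log(8/\eta)$. By \eqref{top}, $\beta_j\ge\beta-2.2\alpha\ge\eta/8$ for small $\alpha$. Fix $j$.
\begin{itemize}
\item If $G_j(3\alpha/4)<\eta/16$, then \eqref{s2} gives $1-S_j\ge\eta/64$. This exceeds $e_j$ for small $\alpha$.
\item Otherwise, apply Proposition~\ref{p6} with $g=\eta/16$. Its assumptions hold for small $\alpha$, because $d$, $x$ and $s$ are absolute constants and $t\to\infty$ as $\alpha\to0$.
\end{itemize}
In both cases $S_j+e_j\le1$, and \eqref{split} gives $\pi\le\alpha$.
\end{prf}

\subsection{Many hypotheses}

\begin{prf}[Proof of Theorem~\ref{t2}(b)]
If the claim fails, then by part (a) there is a sequence of problems with $m\to\infty$, $\alpha\in[\alpha_0,0.2]$ and $\pi>\alpha$. We may assume that $\beta$ converges.

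Suppose that $\beta\to1$. The coefficient $\lambda_{ij}\ge\beta$ is a continuous function of $(\alpha,|R_{ij}|)$ on a compact set, and it is below $1$ unless $|R_{ij}|=1$. Hence $\max d_{ij}\to0$. By monotonicity and \eqref{top},
$$
1-G_j(3\alpha/4)\le4(1-\beta_j)\le8(1-\beta)\to0 .
$$
Since $3\Q(1)<1/2$, Proposition~\ref{p6} eventually applies to every $j$, with $g=1/2$ and $d=1/144$. This contradicts $\pi>\alpha$.

We may therefore assume that $\beta\le1-\delta$ for some fixed $\delta>0$. Choose $\kappa$ and then $\epsilon$ in $(0,1)$ such that
$$
\kappa+\frac{1-\delta/4}{1-\kappa}<1,\qquad\frac{23\,\epsilon}{\kappa^2}<\frac{\alpha_0^2}8 .
$$
We remove indices greedily. As long as some remaining index $c$ has at least $\epsilon m$ remaining indices $i$ with $|R_{ic}|\ge\epsilon$, delete all those $i$, and call $c$ their centre. There are at most $1/\epsilon$ centres. Let $D$ be the set of indices left at the end.

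\emph{Case 1: $|D|\ge\kappa^2m$.} Let $N$ be the number of $i\in D$ with $p_i\le\alpha$, so that $\E N\le0.2|D|$. The correlation between square-integrable functions of $X_i$ and $X_l$ is at most $|R_{il}|$ in absolute value \citep{geb41}. Hence $\mathrm{Var}\,N\le2\epsilon m|D|$. We split the values of $k$ into three ranges.
\begin{itemize}
\item If $E_k$ occurs with $k\le\kappa^2m/2$, then $N\ge|D|/2$. By Chebyshev's inequality, this has probability at most $23\epsilon/\kappa^2$.
\item If $E_k$ occurs with $\kappa^2m/2<k<2m/3$, then more than $m/3$ of the $p$-values are below $2/(\kappa^2m)$. By Markov's inequality, this has probability $O(1/m)$.
\item The range $k\ge2m/3$ contributes at most $\alpha-\alpha^2/8$, by Proposition~\ref{p4}(b).
\end{itemize}
So $\pi<\alpha$ for large $m$.

\emph{Case 2: $|D|<\kappa^2m$.} Put $y=z(1/(\kappa m))$, which tends to infinity. With probability tending to one, $|X_c|\le\epsilon y/4$ for every centre $c$. On this event, let $i$ have centre $c$, and put $\rho=|R_{ic}|\ge\epsilon$. If $|X_i|\ge y$, then $|X_i-R_{ic}X_c|\ge y(1-\rho^2/4)$. Now
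$$
(1-\rho^2/4)^2\ge(1+\epsilon^2/2)(1-\rho^2),
$$
so by \eqref{tail} the last inequality has probability at most $e^{-\epsilon^2y^2/4}/(\kappa m)$. Summing over $i$, the probability that some $i\notin D$ has $p_i\le1/(\kappa m)$ tends to zero. If $K\ge\kappa m$, some $p$-value is at most $\alpha/(\kappa m)$. Hence
$$
P(\kappa m\le K\le m)\le|D|\,\frac{\alpha}{\kappa m}+o(1)\le\kappa\alpha+o(1).
$$

If $K<\kappa m$, at least $(1-\kappa)m$ hypotheses are rejected. Hypothesis $j$ can be rejected only if $p_j\le\alpha$, and it is not rejected on $\{p_j>\alpha/2\}\cap E_1^c$. By \eqref{top} and the monotonicity of $G_j$,
$$
P(\alpha/2<p_j\le\alpha,\ E_1^c)\ge\frac\alpha2\,(1-2.2\alpha)(1-\beta_j)\ge\frac{\alpha\delta}4 .
$$
Markov's inequality then gives $P(K<\kappa m)\le\alpha(1-\delta/4)/(1-\kappa)$. By the choice of $\kappa$, again $\pi<\alpha$ for large $m$. This contradiction completes the proof.
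\end{prf}

\section{Discussion}\label{disc}

Our results fall short of the full conjecture. At a conventional level such as $0.05$, we do not prove the exact bound $\mathrm{FWER}\le\alpha$ when the number of true hypotheses is at least $3$ and less than $m_0$. What remains is a problem in finitely many dimensions, where Theorem~\ref{t1} limits any excess to $2.5\alpha^2$. The constant $\alpha_0$ delivered by the proof is far too small for applications, and we give no numerical value for $m_0$. For practical use, Theorem~\ref{t1} is the relevant statement.

We also make no claim about the Simes test itself. Proposition~\ref{p3} relies on a feature of Hochberg's critical values: a rejection at threshold $\alpha/k$ leaves fewer than $k$ statistics near zero. The Simes critical values do not have this property. Finally, the variances have been assumed known.

\section{Numerical examples}\label{exa}

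By Theorem~\ref{t1}, running the procedure at the nominal level $(\sqrt{1+10\alpha}-1)/5$ guarantees the level $\alpha\le0.2$, whatever the dimension and the correlations. Table~\ref{tab} compares this with the dimension-free correction of \citet{rs06}, which does not use normality.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
 & Bound on the FWER & \multicolumn{2}{c}{Nominal level that guarantees $\alpha$}\\
$\alpha$ & at nominal level $\alpha$ & Theorem~\ref{t1} & Romano--Shaikh\\
\hline
0.100 & 0.1250 & 0.0828 & 0.0469\\
0.050 & 0.0563 & 0.0449 & 0.0234\\
0.025 & 0.0266 & 0.0236 & 0.0117\\
0.010 & 0.0103 & 0.0097 & 0.0046\\
\hline
\end{tabular}
\caption{Guarantees for Hochberg's procedure with two-sided normal tests. Bounds are rounded up, and nominal levels are rounded down.}
\label{tab}
\end{table}

\end{document}
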